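\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Optimal commutator uncertainty relations for quantum channels in an arbitrary state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best lower bounds that the commutator expectations of Kraus operators impose on the product of the symmetrized $\rho$-absolute variances of two quantum channels, and on the product and the sum of squares of their uncertainties $|U_\rho|$. The bounds are explicit and independent of the Kraus representations. They pair the singular values of a commutator matrix with ratios of eigenvalues of the state. For every state and every commutator matrix they are approached by weak channels, so no larger continuous homogeneous bound exists. We also derive Schr\"odinger-type relations and relations for any number of channels. Together these imply the commutator and covariance bounds of Xu, Zhang and Fei and the commutator bounds of Zhou, Hu and Jing. Examples show saturation at finite noise and a gain that grows with the dimension.
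\end{abstract}

\maketitle

\noindent{\bf 1. Introduction}

Heisenberg's uncertainty principle \cite{HW} received its general quantitative form from Robertson \cite{RH} and Schr\"odinger \cite{SE}. For observables $A,B$ and a state $\rho$,
\begin{equation}\label{RS}
V_\rho(A)V_\rho(B)\ge \frac14|\Tr\rho[A,B]|^2+\frac14|\Tr\rho\{A_0,B_0\}|^2 ,
\end{equation}
where $V_\rho$ is the variance and $A_0=A-\Tr\rho A$. Kimura, Mayumi and Yamashita \cite{KMY} showed that the first term can be multiplied by $(\lambda_{\max}+\lambda_{\min})^2/(\lambda_{\max}-\lambda_{\min})^2$, where $\lambda_{\max}$ and $\lambda_{\min}$ are the extreme eigenvalues of $\rho$, and that this factor is optimal. Other refinements use the operator $[A,B]$ in place of its expectation \cite{Hay,YKMK}.

In a mixed state, part of the variance is classical. Using the Wigner-Yanase skew information $I_\rho$ \cite{WY}, Luo \cite{Luo} defined the smaller quantity $U_\rho=\sqrt{I_\rho(2V_\rho-I_\rho)}$ and proved
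\begin{equation}
U_\rho(A)U_\rho(B)\ge\frac14|\Tr\rho[A,B]|^2 .
\end{equation}
Furuichi \cite{Fur} added a correlation term, and Yu and Oh \cite{YO} gave matrix versions.

These quantities have been extended to non-Hermitian operators \cite{DD} and, by summing over Kraus operators, to quantum channels \cite{LS,SL,ZWF}. Zhang, Wu and Fei \cite{ZWF} bounded the product of the uncertainties $|U_\rho|$ of two channels. Xu, Zhang and Fei \cite{XZF} obtained relations for the symmetrized $\rho$-absolute variance $|V^\circ_\rho|$ and further relations for $|U_\rho|$. Zhou, Hu and Jing \cite{ZHJ} recently treated several channels. Products of sums of variances of observables were studied in \cite{CCFL}.

The channel bounds above do not settle how much uncertainty given commutators actually force. We answer this question for every state. Two observables have one commutator expectation, and only the extreme eigenvalues of $\rho$ enter the optimal bound. Two channels have a matrix of commutator expectations, and the optimal bounds involve the whole spectrum of $\rho$.

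Section 2 fixes the notation, states the earlier bounds and proves three lemmas. Section 3 contains the new relations, their optimality, the comparison with earlier work and examples. Section 4 concludes.

\medskip
\noindent{\bf 2. Preliminaries}

Let $\mathcal H$ have dimension $n$. We write $\langle K,L\rangle=\Tr K^\dag L$, $\|K\|$ for the Hilbert-Schmidt norm, $\|K\|_1$ for the trace norm and $K_0=K-\Tr\rho K$. The state is $\rho=\sum_k\lambda_k|k\rangle\langle k|$ with $\lambda_1\ge\dots\ge\lambda_n\ge0$. We assume $\rho\neq\one/n$, since otherwise all commutator expectations vanish. The channels $\Phi$ and $\Psi$ have Kraus operators $E_1,\dots,E_N$ and $F_1,\dots,F_{N'}$.

{\bf Definition 1} \cite{DD,LS,SL,ZWF} The skew information of $\Phi$ and its anticommutator counterpart are
\begin{equation}
I(\Phi)=\frac12\sum_i\|[\sqrt\rho,E_i]\|^2,\qquad
J(\Phi)=\frac12\sum_i\|\{\sqrt\rho,E_{i0}\}\|^2 .
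\end{equation}
The symmetrized $\rho$-absolute variance $|V_\rho^\circ|(\Phi)$ and the uncertainty $|U_\rho|(\Phi)$ are abbreviated as
\begin{equation}
V(\Phi)=\frac12\sum_i\Tr\rho\{E_{i0}^\dag,E_{i0}\}=\frac{I(\Phi)+J(\Phi)}2,\qquad
U(\Phi)=\sqrt{I(\Phi)J(\Phi)} .
\end{equation}
The same formulas define these quantities for any finite list of operators. All inequalities proved below hold for such lists, and in particular for families of observables.

Let $\mathsf C(\Phi,\Psi)$ be the matrix with entries $\Tr\rho[E_i^\dag,F_j]$. The relations of \cite{ZWF} are
\begin{align}
U(\Phi)U(\Psi)&\ge\frac14\|\mathsf C(\Phi,\Psi)\|^2,\label{Z1}\\
U^2(\Phi)+U^2(\Psi)&\ge\frac12\sum_i\big|\langle[\sqrt\rho,E_i],[\sqrt\rho,F_i]\rangle\big|
\sum_j\big|\langle\{\sqrt\rho,E_{j0}\},\{\sqrt\rho,F_{j0}\}\rangle\big| .\label{Z2}
\end{align}
Theorems 1, 2 and 4 of \cite{XZF} can be written as
\begin{align}
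V(\Phi)V(\Psi)&\ge\frac1{4N^2}\max\Big\{\Big|\sum_{ij}\Tr\rho[E_i,F_j]\Big|^2,\Big|\sum_{ij}\Tr\rho\{E_{i0},F_{j0}\}\Big|^2\Big\},\label{X1}\\
V(\Phi)V(\Psi)&\ge\frac1{4N^2}\Big|\sum_{ij}\Tr\rho\big(E_{i0}F_{j0}+E_{i0}^\dag F_{j0}^\dag\big)\Big|^2,\label{X2}\\
U^2(\Phi)+U^2(\Psi)&\ge U^2(\Phi)+\frac14\|\mathsf C(\Psi,\Psi)\|^2 .\label{X4}
\end{align}
In (\ref{Z2})--(\ref{X2}) one takes $N=N'$. Theorem 3 of \cite{XZF} is of a different kind and is discussed in Remark 3. With $\mathsf C_{st}=\mathsf C(\Phi_s,\Phi_t)$, the commutator bounds of \cite{ZHJ} for $U$ are
\begin{equation}\label{H}
\sum_{s=1}^mU^2(\Phi_s)\ge\frac1{2(m-1)}\sum_{s<t}\|\mathsf C_{st}\|^2,\qquad
\prod_{s=1}^3U(\Phi_s)\ge\frac18\max_{\pi\in S_3}\prod_{s=1}^3\|\mathsf C_{s\pi(s)}\| .
\end{equation}

{\bf Definition 2} Write $E_i=A_{2i-1}+\ii A_{2i}$ and $F_j=B_{2j-1}+\ii B_{2j}$ with Hermitian $A_\mu$ and $B_\nu$. The commutator, covariance and skew correlation matrices of $(\Phi,\Psi)$ are the real $2N\times2N'$ matrices
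\begin{equation}
\Omega_{\mu\nu}=\frac1{2\ii}\Tr\rho[A_\mu,B_\nu],\quad
S_{\mu\nu}=\frac12\Tr\rho\{A_{\mu0},B_{\nu0}\},\quad
R_{\mu\nu}=\frac12\langle[\sqrt\rho,A_\mu],[\sqrt\rho,B_\nu]\rangle .
\end{equation}
The singular values of $\Omega$ are $\sigma_1\ge\sigma_2\ge\cdots$, continued by zeros.

Two Kraus lists of a channel are related by a unitary matrix after padding with zeros. This matrix acts on the list $(A_\mu)$ as a real orthogonal matrix. Hence the singular values of any linear combination of $\Omega,S,R$ do not depend on the Kraus representations.

{\bf Definition 3} For each pair $e=(k,l)$ with $\lambda_k>\lambda_l$, put
\begin{equation}
r_e=\frac{\sqrt{\lambda_k}-\sqrt{\lambda_l}}{\sqrt{\lambda_k}+\sqrt{\lambda_l}},\qquad
\tau_e=\frac{\lambda_k-\lambda_l}{\lambda_k+\lambda_l}=\frac{2}{r_e+r_e^{-1}} .
\end{equation}
Arrange the pairs by decreasing $r_e$ and let each pair occupy two consecutive positions. This gives lists $1\ge r_1\ge\dots\ge r_D>0$ and $1\ge\tau_1\ge\dots\ge\tau_D>0$, where $D$ is twice the number of pairs.

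Up to normalization, the $\tau_j$ are the nonzero singular values of Holevo's commutation operator \cite{Hol}.

For Hermitian $A$, let $z_e(A)=\sqrt{\lambda_k-\lambda_l}\,\langle l|A|k\rangle$. Let $A^\flat$ be the part of $A_0$ that is block diagonal with respect to the eigenspaces of $\rho$. If $e$ occupies positions $j$ and $j+1$, define the real vectors
\begin{equation}
\begin{aligned}
x_j&=(\re z_e(A_\mu))_\mu, & x_{j+1}&=(\im z_e(A_\mu))_\mu,\\
y_j&=(\im z_e(B_\nu))_\nu, & y_{j+1}&=(-\re z_e(B_\nu))_\nu .
\end{aligned}
\end{equation}
Let $Z_e$ be the matrix with entries $\overline{z_e(A_\mu)}z_e(B_\nu)$, which has rank at most one. Finally, put $S^\flat_{\mu\nu}=\Tr\rho A_\mu^\flat B_\nu^\flat$ and $V^\flat(\Phi)=\sum_\mu\Tr\rho(A_\mu^\flat)^2\ge0$.

{\bf Lemma 1} We have
\begin{equation}\label{coord}
I(\Phi)=\sum_jr_j|x_j|^2,\quad
J(\Phi)=\sum_j\frac{|x_j|^2}{r_j}+2V^\flat(\Phi),\quad
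V(\Phi)=\sum_j\frac{|x_j|^2}{\tau_j}+V^\flat(\Phi),
\end{equation}
and the same formulas hold for $\Psi$ with $y_j$ in place of $x_j$. Moreover, with entrywise real and imaginary parts,
\begin{equation}\label{mat}
\Omega=\sum_e\im Z_e=\sum_{j=1}^Dx_jy_j^T,\qquad
S=S^\flat+\sum_e\frac{\re Z_e}{\tau_e},\qquad
R=\sum_er_e\re Z_e .
\end{equation}

{\it Proof} If $P,Q$ are both Hermitian or both anti-Hermitian, then $\|P+\ii Q\|^2=\|P\|^2+\|Q\|^2$. Therefore $I(\Phi)$ and $J(\Phi)$ are the sums of their values on the operators $A_\mu$. The commutator and the anticommutator with $\sqrt\rho$ multiply the $(k,l)$ entry by $\sqrt{\lambda_k}-\sqrt{\lambda_l}$ and $\sqrt{\lambda_k}+\sqrt{\lambda_l}$. The squares of these factors are $(\lambda_k-\lambda_l)r_e$ and $(\lambda_k-\lambda_l)/r_e$. This gives (\ref{coord}) and the formula for $R$.

The entries $(k,l)$ and $(l,k)$ contribute
\[
\frac{\lambda_k(Z_e)_{\mu\nu}+\lambda_l\overline{(Z_e)_{\mu\nu}}}{\lambda_k-\lambda_l}
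=\Big(\frac{\re Z_e}{\tau_e}+\ii\,\im Z_e\Big)_{\mu\nu}
\]
to $\Tr\rho A_{\mu0}B_{\nu0}=(S+\ii\Omega)_{\mu\nu}$. The remaining entries contribute the real number $S^\flat_{\mu\nu}$. Lastly, $\im Z_e=x_jy_j^T+x_{j+1}y_{j+1}^T$. $\Box$

In particular, $\Omega$ has rank at most $D$. The next lemma is a form of the factorization formula for weighted nuclear norms \cite{IOV}. We include a short proof.

{\bf Lemma 2} Let $\Omega=\sum_{j=1}^Dx_jy_j^T$ and $w_1,\dots,w_D\ge0$. If the permutation $\pi$ satisfies $w_{\pi(1)}\le\dots\le w_{\pi(D)}$, then
\begin{equation}
\sum_jw_j|x_j||y_j|\ge\sum_jw_{\pi(j)}\sigma_j .
\end{equation}

{\it Proof} Relabel so that $\pi$ is the identity, and put $\Omega_h=\sum_{j\ge h}x_jy_j^T$. Since $\Omega-\Omega_h$ has rank at most $h-1$, Weyl's inequality gives $\sigma_{i+h-1}(\Omega)\le\sigma_i(\Omega_h)$. Thus
\[
\sum_{j\ge h}\sigma_j\le\|\Omega_h\|_1\le\sum_{j\ge h}|x_j||y_j| .
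\]
Multiply by $w_h-w_{h-1}\ge0$, with $w_0=0$, and sum over $h$. $\Box$

{\bf Lemma 3} Let $b$ be a complex bilinear form on operators, and write $b(A,B)$ for the matrix with entries $b(A_\mu,B_\nu)$, and similarly for other lists. Then
\begin{equation}
2\|b(A,B)\|_1\ge\max\big\{\|b(E^\dag,F)\|_1+\|b(E,F^\dag)\|_1,\ \|b(E,F)\|_1+\|b(E^\dag,F^\dag)\|_1\big\}.
\end{equation}
If $b$ is real on Hermitian operators, the two terms in each sum are equal.

{\it Proof} The list $(E_i^\dag/\sqrt2,E_i/\sqrt2)$ is a unitary transform of $(A_\mu)$, and likewise for $\Psi$. So $2b(A,B)$ has the same singular values as
\[
\begin{pmatrix}b(E^\dag,F)&b(E^\dag,F^\dag)\\ b(E,F)&b(E,F^\dag)\end{pmatrix}.
\]
Deleting the two off-diagonal blocks, or the two diagonal blocks, does not increase the trace norm. If $b$ is real on Hermitian operators, then $b(K^\dag,L^\dag)=\overline{b(K,L)}$. $\Box$

We also use H\"older's inequality for Schatten norms in the form
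\begin{equation}\label{gram}
\big\|(\langle u_\mu,v_\nu\rangle)_{\mu\nu}\big\|_1^2\le\sum_\mu\|u_\mu\|^2\sum_\nu\|v_\nu\|^2 .
\end{equation}
Trace-norm estimates of this type are familiar from quantum estimation \cite{Hol} and entanglement detection \cite{GHGE}.

\medskip
\noindent{\bf 3. Optimal uncertainty relations of quantum channels in terms of $|V^\circ_\rho|$ and $|U_\rho|$}

We begin with the two relations that use only commutators and the spectrum of the state.

{\bf Theorem 1} For any two quantum channels,
\begin{equation}\label{T1}
V(\Phi)V(\Psi)\ge\mathcal V_\rho(\Omega):=\Big(\sum_{j=1}^D\frac{\sigma_j}{\tau_j}\Big)^2 .
\end{equation}

{\it Proof} By (\ref{coord}) and the Cauchy-Schwarz inequality, $\sqrt{V(\Phi)V(\Psi)}\ge\sum_j|x_j||y_j|/\tau_j$. The weights $1/\tau_j$ are nondecreasing, so Lemma 2 applies with $\pi$ the identity. $\Box$

{\bf Theorem 2} For any two quantum channels,
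\begin{equation}\label{T2}
\frac{U^2(\Phi)+U^2(\Psi)}2\ge U(\Phi)U(\Psi)\ge\mathcal U_\rho(\Omega):=\min_{\pi\in S_D}\Big(\sum_j\sigma_jr_{\pi(j)}\Big)\Big(\sum_j\frac{\sigma_j}{r_{\pi(j)}}\Big).
\end{equation}

{\it Proof} The first inequality is elementary. For the second we may assume $\Omega\ne0$. Put $c_j=|x_j||y_j|$, $P=\sum_jr_jc_j>0$ and $Q=\sum_jc_j/r_j>0$. By (\ref{coord}) and the Cauchy-Schwarz inequality,
\[
U(\Phi)U(\Psi)=\sqrt{I(\Phi)I(\Psi)}\,\sqrt{J(\Phi)J(\Psi)}\ge PQ .
\]
Let $u=\sqrt{Q/P}$ and apply Lemma 2 with $w_j=ur_j+(ur_j)^{-1}$. For the permutation $\pi$ that sorts these weights,
\[
2\sqrt{PQ}=\sum_jw_jc_j\ge u\sum_j\sigma_jr_{\pi(j)}+\frac1u\sum_j\frac{\sigma_j}{r_{\pi(j)}}\ge2\sqrt{\mathcal U_\rho(\Omega)} .\qquad\Box
\]

Expanding the product gives
\begin{equation}\label{exp}
\mathcal U_\rho(\Omega)=\|\Omega\|_1^2+\min_\pi\sum_{i<j}\sigma_i\sigma_j\frac{(r_{\pi(i)}-r_{\pi(j)})^2}{r_{\pi(i)}r_{\pi(j)}} .
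\end{equation}
The correction is positive exactly when the rank of $\Omega$ exceeds the largest multiplicity in the list $(r_j)$. It therefore has no counterpart for two observables. The minimum is easy to compute: an optimal $\pi$ sorts $ur_j+(ur_j)^{-1}$ for some $u>0$, and this order changes only when $u^2r_ir_j=1$. At most $\binom D2+1$ permutations need to be checked.

Similarly, $\mathcal V_\rho(\Omega)\ge\|\Omega\|_1^2/\tau_1^2$, with strict inequality exactly when the rank of $\Omega$ exceeds the multiplicity of $\tau_1$. For two observables, (\ref{T1}) is the optimal Robertson relation of \cite{KMY}.

To state optimality, fix $\rho$. By a {\it homogeneous commutator bound} we mean a continuous function $f$ of the commutator matrix that satisfies $f(t\Omega)=t^2f(\Omega)$ for $t>0$, is unchanged by appending zero rows and columns, and is a lower bound for all pairs of channels. It may depend on $\rho$ in any way.

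{\bf Theorem 3} Let $\Omega$ be any real $2N\times2N'$ matrix of rank at most $D$.

(a) There are two lists of operators with commutator matrix $\Omega$ that attain equality in (\ref{T1}). There are also two such lists that attain both equalities in (\ref{T2}).

(b) In each case there are channels $\Phi_\varepsilon,\Psi_\varepsilon$ such that, as $\varepsilon\to0$, the matrix $\varepsilon^{-2}\Omega(\Phi_\varepsilon,\Psi_\varepsilon)$ tends to $\Omega\oplus0$, and $\varepsilon^{-2}$ times the uncertainty of either channel tends to $\sqrt{\mathcal V_\rho(\Omega)}$ or $\sqrt{\mathcal U_\rho(\Omega)}$, respectively.

(c) The largest homogeneous commutator bounds for $V(\Phi)V(\Psi)$, $U(\Phi)U(\Psi)$ and $U^2(\Phi)+U^2(\Psi)$ are $\mathcal V_\rho$, $\mathcal U_\rho$ and $2\,\mathcal U_\rho$.

{\it Proof} (a) Take a singular value decomposition $\Omega=\sum_j\sigma_ja_jb_j^T$ and a permutation $\pi\in S_D$. Set $x_{\pi(j)}=\sqrt{\sigma_j}\,a_j$ and $y_{\pi(j)}=\sqrt{\sigma_j}\,b_j$, with zero vectors when $\sigma_j=0$. These vectors determine the entries of Hermitian operators $A_\mu,B_\nu$ between different eigenspaces of $\rho$. Set all other entries to zero, so that $A_\mu^\flat=B_\nu^\flat=0$. By Lemma 1, the lists $K_i=A_{2i-1}+\ii A_{2i}$ and $L_j=B_{2j-1}+\ii B_{2j}$ have commutator matrix $\Omega$, and both have
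\[
I=\sum_j\sigma_jr_{\pi(j)},\qquad J=\sum_j\frac{\sigma_j}{r_{\pi(j)}},\qquad V=\sum_j\frac{\sigma_j}{\tau_{\pi(j)}} .
\]
Take $\pi$ to be the identity for (\ref{T1}), and a minimizing permutation for (\ref{T2}).

(b) For small $\varepsilon$, let $\Phi_\varepsilon$ have the Kraus operators $\varepsilon K_i$ and $G_\varepsilon=(\one-\varepsilon^2\sum_iK_i^\dag K_i)^{1/2}$. Define $\Psi_\varepsilon$ in the same way from the $L_j$. None of our quantities changes when a scalar is added to an operator, and $G_\varepsilon-\one=O(\varepsilon^2)$. Hence the extra Kraus operators contribute $O(\varepsilon^4)$ to $I,J,V$ and entries of size $O(\varepsilon^3)$ to the commutator matrix. This proves (b).

(c) The three functions are homogeneous commutator bounds by Theorems 1 and 2. If $f$ is another one for the variance product, then
\[
f\big(\varepsilon^{-2}\Omega(\Phi_\varepsilon,\Psi_\varepsilon)\big)\le\varepsilon^{-4}V(\Phi_\varepsilon)V(\Psi_\varepsilon).
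\]
Letting $\varepsilon\to0$ gives $f(\Omega)\le\mathcal V_\rho(\Omega)$. The other two cases are identical. $\Box$

We next include correlations between the channels.

{\bf Theorem 4} For any two quantum channels,
\begin{align}
V(\Phi)V(\Psi)&\ge\|S+\ii\Omega/\tau_1\|_1^2,\label{T4a}\\
U(\Phi)U(\Psi)&\ge\|R/r_1+\ii\Omega\|_1^2,\label{T4b}\\
U(\Phi)U(\Psi)&\ge\|R\|_1\,\|2S-R\|_1 .\label{T4c}
\end{align}
The first two bounds are optimal when only $\lambda_{\min}/\lambda_{\max}$ is known about the state. That is, for any value of this ratio in $[0,1)$ and any prescribed $(S,\Omega)$, respectively $(R,\Omega)$, some state with this ratio admits lists that attain equality. Channels approach equality as in Theorem 3(b).

{\it Proof} Put $\xi_e^2=\sum_\mu|z_e(A_\mu)|^2$ and $\eta_e^2=\sum_\nu|z_e(B_\nu)|^2$, so that $\|Z_e\|_1=\xi_e\eta_e$. For $a,b\ge0$,
\[
\|a\,\re Z_e+\ii b\,\im Z_e\|_1=\Big\|\frac{a+b}2Z_e+\frac{a-b}2\overline{Z_e}\Big\|_1\le\max\{a,b\}\,\xi_e\eta_e .
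\]
Using (\ref{mat}), $\tau_e\le\tau_1$, (\ref{gram}) for $S^\flat$, and the Cauchy-Schwarz inequality, we get
\[
\|S+\ii\Omega/\tau_1\|_1\le\sqrt{V^\flat(\Phi)V^\flat(\Psi)}+\sum_e\frac{\xi_e\eta_e}{\tau_e}\le\sqrt{V(\Phi)V(\Psi)} .
\]
By (\ref{coord}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{UW}
U(\Phi)\ge\sum_j|x_j|^2=\sum_e\xi_e^2 .
\end{equation}
Since $r_e\le r_1$, it follows that $\|R/r_1+\ii\Omega\|_1\le\sum_e\xi_e\eta_e\le\sqrt{U(\Phi)U(\Psi)}$.

The entries of $2S-R$ are $\frac12\langle\{\sqrt\rho,A_{\mu0}\},\{\sqrt\rho,B_{\nu0}\}\rangle$. So (\ref{gram}) gives $\|R\|_1^2\le I(\Phi)I(\Psi)$ and $\|2S-R\|_1^2\le J(\Phi)J(\Psi)$, which proves (\ref{T4c}).

For optimality, let $\Gamma=\tau_1S+\ii\Omega$, respectively $\Gamma=R/r_1+\ii\Omega$. Take a state with the given ratio, with $\lambda_2=\dots=\lambda_n$ and with $n-1\ge\mathrm{rank}\,\Gamma$. All of its $n-1$ pairs have $\tau_e=\tau_1$ and $r_e=r_1$. The singular value decomposition of $\Gamma$ provides coordinates with $\sum_eZ_e=\Gamma$ and $\sum_e\xi_e^2=\sum_e\eta_e^2=\|\Gamma\|_1$. Set the block diagonal parts to zero. By Lemma 1 the two lists have the prescribed matrices, and each has $V=\|\Gamma\|_1/\tau_1$ and $U=\|\Gamma\|_1$. They are completed to channels as before. $\Box$

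For two observables, (\ref{T4a}) is the Schr\"odinger relation of \cite{KMY}. Relation (\ref{T4b}) improves Furuichi's relation \cite{Fur} by the factor $r_1^{-2}$ on the correlation term, and this factor exceeds one for every state of full rank.

Now consider channels $\Phi_1,\dots,\Phi_m$ and weights $w_s>0$. Let $\Omega_w$ be the antisymmetric block matrix with blocks $\sqrt{w_sw_t}\,\Omega(\Phi_s,\Phi_t)$, including $s=t$. We write $\Omega_{\bf 1}$ when all weights equal one.

{\bf Theorem 5} For any $m$ quantum channels,
\begin{equation}\label{T5}
\sum_sw_sV(\Phi_s)\ge\sum_{j=1}^D\frac{\sigma_j(\Omega_w)}{\tau_j},\qquad
\sum_sw_sU(\Phi_s)\ge\|\Omega_w\|_1 .
\end{equation}
In particular,
\begin{equation}\label{T5b}
\sum_sU^2(\Phi_s)\ge\frac1m\|\Omega_{\bf 1}\|_1^2,\qquad
\prod_sU(\Phi_s)\ge\inf_{w_1\cdots w_m=1}\Big(\frac{\|\Omega_w\|_1}m\Big)^m .
\end{equation}
For every state and every real antisymmetric $\Omega_w$ of rank at most $D$, the first bound in (\ref{T5}) is attained by lists and approached by channels. The same holds for the second bound when $\lambda_2=\dots=\lambda_n$.

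{\it Proof} Join the Kraus operators of all the $\Phi_s$, multiplied by $\sqrt{w_s}$, into one list. Its commutator matrix with itself is $\Omega_w$, so Theorem 1 gives the first inequality. For this list $y_{2i-1}=x_{2i}$ and $y_{2i}=-x_{2i-1}$. Hence (\ref{mat}) gives $\|\Omega_w\|_1\le\sum_j|x_j|^2$. By (\ref{UW}), applied to each channel, this sum is at most $\sum_sw_sU(\Phi_s)$. Then (\ref{T5b}) follows from the Cauchy-Schwarz inequality and from
\[
\Big(\prod_sU(\Phi_s)\Big)^{1/m}=\inf_{w_1\cdots w_m=1}\frac1m\sum_sw_sU(\Phi_s).
\]

For equality, use the real normal form $\Omega_w=\sum_i\sigma_{2i}(a_ib_i^T-b_ia_i^T)$ with orthonormal vectors $a_i,b_i$. Set $x_{2i-1}=\sqrt{\sigma_{2i}}\,a_i$ and $x_{2i}=\sqrt{\sigma_{2i}}\,b_i$, with zero block diagonal parts. Split the resulting list into its $m$ blocks and divide block $s$ by $\sqrt{w_s}$. Lemma 1 gives equality in the first bound. If all $r_j$ coincide, (\ref{UW}) is an equality for each block, and so is the second bound. The completion to channels is that of Theorem 3(b). $\Box$

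We now compare these results with the bounds listed in Section 2.

{\bf Corollary 1} The following hold for all states and channels.

(i) The right-hand side of (\ref{Z1}) and the commutator term of (\ref{X1}) are at most $\|\Omega\|_1^2$, and hence at most $\mathcal U_\rho(\Omega)$ and $\mathcal V_\rho(\Omega)$. The last term of (\ref{X4}) can be replaced by the term $\mathcal U_\rho(\Omega(\Psi,\Psi))$, which is at least as large.

(ii) The right-hand sides of (\ref{X1}) and (\ref{X2}) are at most that of (\ref{T4a}). The right-hand side of (\ref{Z2}) is at most twice that of (\ref{T4c}).

(iii) The bounds (\ref{H}) are at most the corresponding bounds (\ref{T5b}). For unital channels, the constant $1/(2(m-1))$ in (\ref{H}) can be raised to $1/m$.

{\it Proof} An $N\times N$ matrix $X$ satisfies $|\sum_{ij}X_{ij}|\le N\|X\|_1$ and $\sum_i|X_{ii}|\le\|X\|_1$.

(i) Lemma 3 for the form defining $\Omega$ gives
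\begin{equation}\label{OC}
2\|\Omega\|_1\ge\|\mathsf C(\Phi,\Psi)\|_1\ge\|\mathsf C(\Phi,\Psi)\|
\end{equation}
and $2N\|\Omega\|_1\ge|\sum_{ij}\Tr\rho[E_i,F_j]|$. Now use (\ref{exp}) and $\tau_j\le1$. For (\ref{X4}), apply Theorem 2 to the pair $(\Psi,\Psi)$.

(ii) Lemma 3 for the forms defining $S$ and $S+\ii\Omega$ bounds the anticommutator term of (\ref{X1}) by $\|S\|_1^2$, and the right-hand side of (\ref{X2}) by $\|S+\ii\Omega\|_1^2$. Complex conjugation preserves the trace norm, so $\|S\|_1$ and $\|\Omega\|_1$ are at most $\|S+\ii\Omega\|_1$. The function $t\mapsto\|S+\ii t\Omega\|_1$ is even and convex, hence nondecreasing for $t\ge0$. This proves the first claim. Lemma 3 for the bilinear extensions of $R$ and $2S-R$ bounds the two sums in (\ref{Z2}) by $2\|R\|_1$ and $2\|2S-R\|_1$.

(iii) Since $\Omega_w$ is normal, $\Omega_w=X^TOX$ with $X=|\Omega_w|^{1/2}$ and $O$ a contraction. Let $\beta_s$ be the squared Hilbert-Schmidt norm of the columns of $X$ that belong to $\Phi_s$. Then $\sum_s\beta_s=\|\Omega_w\|_1$, and (\ref{gram}) and (\ref{OC}) give
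\[
w_sw_t\|\mathsf C_{st}\|^2\le4\beta_s\beta_t .
\]
The two comparisons follow from $\sum_{s<t}\beta_s\beta_t\le\frac{m-1}{2m}(\sum_s\beta_s)^2$ and $\prod_s\beta_s\le(\sum_s\beta_s/m)^m$.

For unital channels the Hermitian block matrix $\mathsf C=(\mathsf C_{st})$ is traceless. Its positive and negative parts then have equal traces, so $\|\mathsf C\|_1^2\ge2\|\mathsf C\|^2\ge4\sum_{s<t}\|\mathsf C_{st}\|^2$. Combine this with $2\|\Omega_{\bf 1}\|_1\ge\|\mathsf C\|_1$ and (\ref{T5b}). $\Box$

{\bf Remark 1} Ref.~\cite{ZHJ} also treats the variant of $U$ in which $\sqrt\rho$ is replaced by $\rho_\alpha=(\rho^\alpha+\rho^{1-\alpha})/2$. Our lower bounds for $U$ use neither $\Tr\rho=1$ nor the values of the centering constants. So Theorem 2, the bounds for $U$ in Theorem 5, and Corollary 1(iii) hold for that variant, with $\Omega$, $\mathsf C$ and $r_j$ computed from $\rho_\alpha^2$.

{\bf Remark 2} Theorem 4 can be combined with decompositions of the state, a device used in \cite{TF,CG}. Let $\rho=\sum_ap_a\rho_a$ with $\rho_a\neq\one/n$. Compute $S_a$ and $\Omega_a$ in $\rho_a$, keeping the operators centered in $\rho$. The proof of (\ref{T4a}) does not need zero means, so the Cauchy-Schwarz inequality over $a$ gives
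\[
\sqrt{V(\Phi)V(\Psi)}\ge\sum_ap_a\|S_a+\ii\Omega_a/\tau_1(\rho_a)\|_1 .
\]
For two observables, take $p_a\rho_a=\sqrt\rho|a\rangle\langle a|\sqrt\rho$, where $\{|a\rangle\}$ is an eigenbasis of $\sqrt\rho[A,B]\sqrt\rho$. The right-hand side is then at least $|\sum_ap_aS_a+\ii\sum_ap_a|\Omega_a||$. This recovers the Nagaoka-Hayashi relation \cite{Hay,YKMK}, which is (\ref{RS}) with $|\Tr\rho[A,B]|$ replaced by $\|\sqrt\rho[A,B]\sqrt\rho\|_1$.

{\bf Remark 3} Theorem 3 of \cite{XZF} and the hierarchy of \cite{ZHJ} take $I$ and $J$ themselves as input. They are not commutator bounds, and they can exceed (\ref{T2}), for example when $\Omega=0$. They can nevertheless be improved for all states and channels. For an orthogonal projection $\Pi$ on the space of operators, put $u_i=\Pi[\sqrt\rho,E_i]$, $v_j=\Pi\{\sqrt\rho,F_{j0}\}$ and $\mathsf M_{ij}=\langle u_i,v_j\rangle$. Both results rest on $I(\Phi)J(\Psi)\ge T_\Pi(\Phi,\Psi)$, where
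\begin{equation}\label{fine}
T_\Pi(\Phi,\Psi)=I(\Phi)J(\Psi)-\frac14\Big(\sum_i\|u_i\|^2\sum_j\|v_j\|^2-\|\mathsf M\|^2\Big).
\end{equation}
The bound of \cite{XZF} is $U(\Phi)U(\Psi)\ge\sqrt{T_\Pi(\Phi,\Psi)T_\Pi(\Psi,\Phi)}$, with $\Pi X=X|1\rangle\langle1|$ for a chosen basis vector $|1\rangle$. In \cite{ZHJ}, $\Pi$ projects onto an initial segment of an operator basis. By (\ref{gram}), $\|\mathsf M\|$ may be replaced by $\|\mathsf M\|_1$ in (\ref{fine}). This never decreases $T_\Pi$, and it increases $T_\Pi$ whenever $\mathsf M$ has rank at least two.

The following examples show that the new bounds are also attained by channels of finite strength. Throughout, $0<p,q\le1$.

{\bf Example 1} Let $\rho=\frac1{25}\mathrm{diag}(16,9,0)$. Let $\Phi$ have the seven Kraus operators $\sqrt{1-p}\,\one$ and $\sqrt{p/2}\,|k\rangle\langle l|$, $k\ne l$. Let $\Psi$ be the same channel with parameter $q$. Then
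\[
V(\Phi)=p,\qquad I(\Phi)=\tfrac{13}{25}p,\qquad J(\Phi)=\tfrac{37}{25}p ,
\]
and likewise for $\Psi$. Each pair $(k,l)$ contributes the singular value $\frac14\sqrt{pq}(\lambda_k-\lambda_l)$ twice, so
\[
\sigma=\tfrac{\sqrt{pq}}{100}(16,16,9,9,7,7),\quad
\tau=(1,1,1,1,\tfrac7{25},\tfrac7{25}),\quad
r=(1,1,1,1,\tfrac17,\tfrac17).
\]
Thus $\mathcal V_\rho(\Omega)=pq$, and (\ref{T1}) is an equality. The bounds (\ref{X1}) and (\ref{X2}) give $pq/49$. The estimate $\|\Omega\|_1^2/\tau_1^2$, which uses only the extreme eigenvalues, gives $\frac{256}{625}pq$.

For Theorem 2, let $\frac{\sqrt{pq}}{100}h$ be the sum of the two singular values assigned to $r=\frac17$, so that $14\le h\le32$. The product in (\ref{T2}) equals $10^{-4}pq\,[64^2+\frac{36}7h(64-h)]$, which is smallest at $h=14$. Hence
\[
\mathcal U_\rho(\Omega)=\tfrac{481}{625}pq=U(\Phi)U(\Psi).
\]
The bound (\ref{Z1}) gives $\frac{193}{2500}pq$. For Theorem 3 of \cite{XZF} in the given basis, we have $\sum_i\|u_i\|^2=\frac{17}{50}p$, $\sum_j\|v_j\|^2=\frac{65}{50}q$ and $\|\mathsf M\|^2=\frac{305}{2500}pq$. That bound is therefore $\frac{431}{625}pq$.

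{\bf Example 2} Consider Example 2 of \cite{XZF} at $\theta=0$. The state is $\rho=\frac12\one\otimes|-\rangle\langle-|$, where $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. The channels act on the second qubit with Kraus operators
\[
E_1=\mathrm{diag}(1,\sqrt{1-p}),\quad E_2=\sqrt p\,|1\rangle\langle1|,\quad
F_1=\mathrm{diag}(\sqrt{1-q},1),\quad F_2=\sqrt q\,|1\rangle\langle0| .
\]
Here $r_j=\tau_j=1$ and $V^\flat=0$. The matrix $S+\ii\Omega=R+\ii\Omega$ has entries $\overline{\langle+|A_\mu|-\rangle}\langle+|B_\nu|-\rangle$, so it has rank one. Both (\ref{T4a}) and (\ref{T4b}) are therefore equalities, with the value
\[
\tfrac14\big(1-\sqrt{1-p}\big)\big(1-\sqrt{1-q}\big).
\]
At $p=q=1$ this is $32/128$. The formulas in \cite{XZF} give $31/128$ for their Theorem 3 and $16/128$ for (\ref{Z1}).

{\bf Example 3} Let $\rho=|1\rangle\langle1|$ in dimension $n$. For $j=2,\dots,n$, put
\[
E_j=\sqrt{\tfrac p{n-1}}\,\big(|j\rangle\langle1|+|1\rangle\langle j|\big),\qquad
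F_j=\ii\sqrt{\tfrac q{n-1}}\,\big(|j\rangle\langle1|-|1\rangle\langle j|\big).
\]
Complete the channels with the diagonal operators $E_1=(\one-\sum_{j\ge2}E_j^2)^{1/2}$ and $F_1=(\one-\sum_{j\ge2}F_j^2)^{1/2}$. Then $V(\Phi)=U(\Phi)=p$ and $V(\Psi)=U(\Psi)=q$, and $\Omega$ has $n-1$ singular values equal to $\sqrt{pq}/(n-1)$. Theorems 1 and 2 give the exact value $pq$. The bounds (\ref{X1}) and (\ref{X2}) give $pq/n^2$, and (\ref{Z1}) gives $pq/(n-1)$.

\medskip
\noindent{\bf 4. Conclusions}

For every state we have found the largest homogeneous commutator bounds on the product of the symmetrized $\rho$-absolute variances of two channels, and on the product and the sum of squares of their uncertainties $|U_\rho|$. They are given by the singular values of one real matrix and by the spectrum of the state. Together with the Schr\"odinger-type and many-channel relations, they imply the earlier bounds (\ref{Z1})--(\ref{H}), and they can exceed those bounds by a factor that is unbounded in the dimension.

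For general data, channels approach equality in the limit of weak noise. Trace preservation may permit nonhomogeneous corrections for strong channels, and we have not determined these. The optimal form of Theorem 4 for a fully specified spectrum also remains open.

\end{document}
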